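# Fully localized rational rogue waves on the non-zero background in the $\mathcal{PT}$-symmetric nonlocal Maccari system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rational rogue waves that return to a non-zero constant background in every direction of $(x,y,t)$-space are constructed for the $\mathcal{PT}$-symmetric nonlocal Maccari system with $s<0$. The construction uses tau functions of the Kadomtsev–Petviashvili (KP) hierarchy with purely imaginary spectral parameters. A positivity property of the Gram matrix proves that the solutions are nonsingular at every order. For each $N\ge1$ we obtain tau functions of degree $8N$ for which $u-1=O((1+|x|+|y|+|t|)^{-1/4})$. The exponent is exact, and $\max|u|$ can be any number greater than $1$. The simplest solution is given in closed form and is a two-dimensional counterpart of the Peregrine soliton. These rogue waves can also be placed on a background of $2M$ line solitons, which they leave unchanged at infinity.

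## 1. Introduction

The Peregrine solution of the nonlinear Schrödinger (NLS) equation [1] is the prototype of a rogue wave (RW). It is rational and nonsingular, and it tends to a non-zero background in all space-time directions [2].

In two spatial dimensions these properties have been hard to obtain together. The fundamental RWs of the Davey–Stewartson (DS) equations extend along a whole line [3,4]. Spatially bounded rogue curves of the DS-I equation are accompanied by lumps that remain at large times [5,6]. The doubly localized rogue lumps of the DS-I and Maccari equations are semi-rational [7–9]. Rational RWs decaying in both space and time are known for the DS-II equation, but on the zero background [10].

Following the nonlocal NLS and DS equations [11–13], Cao, Cheng, Malomed and He [14] introduced the nonlocal version of Maccari's system [15],

$$
iu_t+L_1u+uv=0,\qquad L_2v=2L_1\big[u(x,y,t)\,u^*(-x,-y,t)\big],\tag{1}
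$$

where $s,\lambda$ are real and

$$
L_1=\tfrac14\partial_x^2-s\big(\partial_y-\tfrac\lambda2\partial_x\big)^2,\qquad
L_2=-\tfrac14\partial_x^2-s\big(\partial_y-\tfrac\lambda2\partial_x\big)^2 .
$$

They found line RWs and determinant formulas for line solitons, lumps and their mixtures. The regularity of these determinants was not established there. Related families are known for the nonlocal DS equations [16–18] and, recently, for a nonlocal Yajima–Oikawa system [19]. The lumps in these families persist in time, while the line RWs do not decay in space.

Put $\Omega=1+|x|+|y|+|t|$. We call a smooth nonconstant solution of (1) on $\mathbb R^3$ a *fully localized RW* if $(u,v)\to(1,0)$ as $\Omega\to\infty$. In this paper we prove that, **for all $s<0$ and all $\lambda$, system (1) has rational fully localized RWs of every order and every height.** To our knowledge, no such solution was previously known for a local or nonlocal Maccari or DS equation.

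The determinant framework is that of Ohta and Yang [3], and the pairing of spectral parameters is that of [14,18]. The use of parameters on the continuous spectrum goes back to Matveev's positons [20]. Our positivity argument rests on the classical Bezoutian of two interlacing polynomials [21]. The new ingredient is a polynomial weight in the Gram kernel that vanishes at these parameters. It gives both regularity and decay.

Section 2 gives the bilinear forms, and section 3 a general family of nonsingular solutions. Section 4 treats the fully localized RWs, and section 5 places them on soliton backgrounds. The results are discussed in section 6.

## 2. Bilinear forms of the nonlocal Maccari system and its reduction

Throughout, $s<0$, which is the range of the examples in [14]. In the real coordinates

$$
X=x+\Big(\frac\lambda2-\frac1{2\sqrt{-s}}\Big)y,\qquad
Y=x+\Big(\frac\lambda2+\frac1{2\sqrt{-s}}\Big)y,
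$$

we have $L_1=\frac12(\partial_X^2+\partial_Y^2)$ and $L_2=-\partial_X\partial_Y$. Thus (1) is equivalent to the fully $\mathcal{PT}$-symmetric DS-I equation, and all results below apply to that equation too.

Suppose that

$$
\big(iD_t+\tfrac12D_X^2+\tfrac12D_Y^2\big)\tau_1\cdot\tau_0=0,\qquad
(D_XD_Y-2)\tau_0\cdot\tau_0=-2\tau_1\tau_{-1},\tag{2}
$$

$$
\tau_n^*(-x,-y,t)=\tau_{-n}(x,y,t),\tag{3}
$$

where $D$ is Hirota's operator. Then

$$
u=\tau_1/\tau_0,\qquad v=2L_1\ln\tau_0\tag{4}
$$

solve (1) wherever $\tau_0\ne0$. Indeed, the first equation of (2) divided by $\tau_0^2$ is the first equation of (1). The second equation of (2), together with (3), reads

$$
u(x,y,t)\,u^*(-x,-y,t)=1-\partial_X\partial_Y\ln\tau_0,\tag{5}
$$

and it remains to apply $2L_1$.

## 3. General nonsingular solutions on top of a constant background

**Lemma 1** ([3, Lemma 1]). *Let functions of $x_{\pm1},x_{\pm2}$ satisfy*

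$$
\begin{aligned}
&\partial_{x_1}m_{jr}^{(n)}=\varphi_j^{(n)}\psi_r^{(n)},
&&\partial_{x_2}m_{jr}^{(n)}=\varphi_j^{(n+1)}\psi_r^{(n)}+\varphi_j^{(n)}\psi_r^{(n-1)},\\
&\partial_{x_{-1}}m_{jr}^{(n)}=-\varphi_j^{(n-1)}\psi_r^{(n+1)},
&&\partial_{x_{-2}}m_{jr}^{(n)}=-\varphi_j^{(n-2)}\psi_r^{(n+1)}-\varphi_j^{(n-1)}\psi_r^{(n+2)},\\
&m_{jr}^{(n+1)}=m_{jr}^{(n)}+\varphi_j^{(n)}\psi_r^{(n+1)},
&&\partial_{x_\nu}\varphi_j^{(n)}=\varphi_j^{(n+\nu)},\quad \partial_{x_\nu}\psi_r^{(n)}=-\psi_r^{(n-\nu)},
\end{aligned}
$$

*for $\nu=\pm1,\pm2$. Then $\tau_n=\det(m_{jr}^{(n)})$ satisfies*

$$
(D_{x_{\pm1}}^2\mp D_{x_{\pm2}})\tau_{n+1}\cdot\tau_n=0,\qquad
(D_{x_1}D_{x_{-1}}-2)\tau_n\cdot\tau_n=-2\tau_{n+1}\tau_{n-1}.
$$

These equations give (2) when $x_1=X$, $x_{-1}=Y$ and $x_{\pm2}=\pm it/2$.

Fix $N,M\ge0$ and let the indices run over $\pm1,\dots,\pm(N+M)$. Choose:

- real numbers $\kappa_1,\dots,\kappa_N$ with $0<\kappa_1<-\kappa_2<\kappa_3<-\kappa_4<\cdots$;
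- non-real numbers $\kappa_{N+1},\dots,\kappa_{N+M}$;
- complex polynomials $A_j$ and complex constants $c_j$ for $j>0$.

Set $\kappa_{-j}=-\kappa_j$, $A_{-j}=A_j$ and $c_{-j}=c_j^*$. Assume that $\kappa_j\ne\kappa_r$ and $\kappa_j\ne\kappa_r^*$ for $j\ne r$. Define

$$
P(k)=\prod_{j=1}^N\Big(1-\frac k{\kappa_j}\Big),\qquad
\theta(k)=kX-\frac Yk-\frac t2\big(k^2-k^{-2}\big),
$$

$$
K_n(k,l)=\frac{P(-k)P(l)}{k-l}\Big(\frac kl\Big)^ne^{i\theta(k)-i\theta(l)},\qquad
R(k,l)=\frac{P(-k)P(l)+P(k)P(-l)}{2(k-l)} .
$$

The difference $K_n-R$ is analytic across $k=l\neq0$. Our tau functions are $\tau_n=\det m^{(n)}$, with

$$
m_{jr}^{(n)}=c_j\delta_{jr}+A_j(k\partial_k)\,A_r^*(l\partial_l)\big[K_n-\chi_{jr}R\big]\Big|_{k=\kappa_j,\ l=\kappa_r^*}.\tag{6}
$$

Here $A_r^*$ has the conjugate coefficients of $A_r$. Also $\chi_{jr}=1$ if $j=r$ and $|j|\le N$, and $\chi_{jr}=0$ otherwise.

To apply Lemma 1, put $\xi(p)=\sum_\nu p^\nu x_\nu$, so that $\xi(ik)=i\theta(k)$, and take

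$$
\varphi^{(n)}=P(-k)(ik)^ne^{\xi(ik)},\qquad \psi^{(n)}=iP(l)(il)^{-n}e^{-\xi(il)} .
$$

Then $K_n=\varphi^{(n)}\psi^{(n)}/(ik-il)$, and the relations of Lemma 1 hold for $k\neq l$ by direct substitution. They are unaffected by subtracting $R$, which is independent of $n$ and $x_\nu$, and they then extend analytically to $k=l$. They are also preserved by the operators and constants in (6). Hence $\tau_n$ satisfies (2).

**Lemma 2.** *For real $x,y,t$, the matrix (6) has the following properties.*

*(i) $[m_{jr}^{(n)}(-x,-y,t)]^*=m_{-r,-j}^{(-n)}(x,y,t)$. In particular, (3) holds.*

*(ii) The Hermitian matrix $m^{(0)}+m^{(0)\dagger}-2\,\mathrm{diag}(\operatorname{Re}c_j)$ is positive semidefinite. It is zero if $N=0$.*

The proof is in Appendix A. By (ii), a null vector $z$ of $m^{(0)}$ satisfies $\sum_j\operatorname{Re}c_j\,|z_j|^2\le0$. This proves the following theorem.

**Theorem 1.** *If $\operatorname{Re}c_j>0$ for all $j$, then $\tau_0$ has no zero in $\mathbb R^3$, and (4), (6) define a real-analytic solution of (1) on $\mathbb R^3$.*

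**Remark 1.** For $N=0$, put $p_j=i\kappa_j$ and $\tilde c_j=-ic_j$. Then (6) gives the line solitons ($A_j=1$) and the lump-soliton solutions of [14, Theorems 1 and 2], with zero phase constants and diagonal constant matrix $(\tilde c_j\delta_{jr})$. By Lemma 2(ii), these solutions are nonsingular at every order if the numbers $\operatorname{Im}\tilde c_j$ are all positive or all negative.

## 4. General fully localized rogue waves

In this section $M=0$, $N\ge1$ and

$$
A_j(z)=z^2+2a_jz+b_j,\qquad a_j,b_j\in\mathbb C .\tag{7}
$$

Put $\alpha_j=\kappa_j^2+\kappa_j^{-2}$ and $\beta_j=\kappa_j^2-\kappa_j^{-2}$, and introduce the real moving coordinates

$$
\zeta_j=\kappa_jX+\frac Y{\kappa_j}-\alpha_jt,\qquad
\eta_j=\kappa_jX-\frac Y{\kappa_j}-2\beta_jt .
$$

For $1\le j\le N$ define

$$
\gamma_j=2\beta_j+8\alpha_j\Big(\operatorname{Re}a_j+\sum_{\substack{1\le r\le N\\ r\ne j}}\frac{\kappa_j^2}{\kappa_j^2-\kappa_r^2}\Big),\tag{8}
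$$

$$
F_{\pm j}(\zeta,\eta,t)=\zeta^4+\eta^2\mp i\big(2\zeta^2\eta-\gamma_jt\big).\tag{9}
$$

Without arguments, $F_j$ means $F_j(\zeta_j,\eta_j,t)$. We give $\zeta_j,\eta_j,t,n$ the weights $1,2,4,1$.

**Lemma 3.** *(i) There are constants $d_j>0$ and polynomials $Q_j$ of weight at most $3$, independent of the constants $c_r$, such that*

$$
m_{jj}^{(n)}=c_j+d_jF_j(\zeta_j-in,\eta_j,t)+Q_j(\zeta_j,\eta_j,n).
$$

*(ii) Let $e_j=2$ for $j>0$ and $e_j=1$ for $j<0$. For $j\ne r$,*

$$
m_{jr}^{(n)}=(\kappa_j/\kappa_r)^ne^{i\theta(\kappa_j)-i\theta(\kappa_r)}\,Q_{jr},
$$

*where $Q_{jr}$ is a polynomial in $\zeta_j,\eta_j,\zeta_r,\eta_r$. It has weight at most $e_j$ in $(\zeta_j,\eta_j)$ and at most $3-e_r$ in $(\zeta_r,\eta_r)$.*

The proof is in Appendix B.

**Theorem 2.** *Let $\gamma_j\ne0$ and $\operatorname{Re}c_j>0$ for $j=1,\dots,N$. Then $\tau_0$ and $\tau_1$ are polynomials of degree $8N$, and (4) is a rational fully localized RW of (1). On all of $\mathbb R^3$,*

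$$
|u-1|\le C\,\Omega^{-1/4},\qquad |v|\le C\,\Omega^{-1/2}.\tag{10}
$$

*As $\Omega\to\infty$,*

$$
u=1-i\sum_{1\le|j|\le N}\frac{\partial_\zeta F_j}{F_j}+O(\Omega^{-1/2}).\tag{11}
$$

*For large $|t|$, the quantity $|t|^{1/4}\sup_{x,y}|u-1|$ lies between two positive constants.*

**Proof.** In the expansion of $\det m^{(n)}$ over permutations, the exponential factors of Lemma 3(ii) cancel in every term. So $\tau_n$ is a polynomial. An index $j$ that is fixed by the permutation contributes weight at most $4$ in its own variables. An index that is moved contributes at most $e_j+(3-e_j)=3$. The part of highest degree is therefore $\prod_jd_j\zeta_j^4$, of degree $8N$.

Let

$$
\rho_j=(1+\zeta_j^4+\eta_j^2+|t|)^{1/4},\qquad \rho=\min_j\rho_j .
$$

The linear map $(x,y,t)\mapsto(\zeta_j,\eta_j,t)$ is invertible, so $\rho\ge\delta\,\Omega^{1/4}$ for some $\delta>0$. Since $\operatorname{Re}F_j=\zeta_j^4+\eta_j^2\ge2\zeta_j^2|\eta_j|$, formula (9) gives $|\gamma_{|j|}t|\le2|F_j|$. Hence

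$$
\zeta_j^4+\eta_j^2+|\gamma_{|j|}t|\le3|F_j| .\tag{12}
$$

For large $\Omega$ and $n=0,1$, Lemma 3(i) now shows that $|m_{jj}^{(n)}|$ is comparable to $\rho_j^4$, and that

$$
\frac{m_{jj}^{(1)}}{m_{jj}^{(0)}}=1-i\frac{\partial_\zeta F_j}{F_j}+O(\rho_j^{-2}),\qquad
\frac{\partial_\zeta F_j}{F_j}=O(\rho_j^{-1}).
$$

Every permutation other than the identity moves at least two indices, so

$$
\tau_n=\big(1+O(\rho^{-2})\big)\prod_jm_{jj}^{(n)} .\tag{13}
$$

This proves (11) and $u-1=O(\rho^{-1})$.

Each derivative in $X$ or $Y$ lowers one of the weights by at least $1$. The first and second spatial derivatives of $\tau_0$ are thus $O(\rho^{-1}|\tau_0|)$ and $O(\rho^{-2}|\tau_0|)$, and $v=O(\rho^{-2})$. On the remaining compact set, $u$ and $v$ are bounded by Theorem 1. This proves (10).

For the lower bound, fix $j>0$ and real $\hat\zeta,\hat\eta\ne0$. Follow the curve $\zeta_j=\hat\zeta|t|^{1/4}$, $\eta_j=\hat\eta|t|^{1/2}$. We have $\zeta_{-j}=-\zeta_j-2\alpha_jt$. For $r\ne\pm j$, the form $\zeta_r$ is a combination of $\zeta_j,\eta_j,t$ in which $\eta_j$ has the coefficient $\frac12(\kappa_r/\kappa_j-\kappa_j/\kappa_r)\ne0$. So $\rho_r^{-1}=O(|t|^{-1/2})$ for all $r\ne j$, and (11) yields

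$$
\lim_{t\to\pm\infty}|t|^{1/4}(u-1)=\frac{-4i\hat\zeta(\hat\zeta^2-i\hat\eta)}{\hat\zeta^4+\hat\eta^2-2i\hat\zeta^2\hat\eta\pm i\gamma_j}\ne0 .\qquad\square
$$

**Remark 2.** By (11), the wave consists at large times of $2N$ packets centred at $\zeta_j=\eta_j=0$. Each has widths of order $|t|^{1/4}$ and $|t|^{1/2}$ and amplitude of order $|t|^{-1/4}$. The packets converge, collide, and spread out again. At a fixed point $(x,y)$, $\rho$ is comparable to $|t|$, so $u-1=O(|t|^{-1})$, as for the Peregrine solution.

### 4.1. The fundamental rogue wave

Take $N=1$, $a_1=b_1=0$, $\kappa_1=\kappa$ and $c_1=c/\kappa$, where $\kappa>0$, $\kappa\ne1$ and $c>0$. Then $\gamma_1=\gamma=2(\kappa^2-\kappa^{-2})\ne0$. Write

$$
Z_\pm=\pm\Big(\kappa X+\frac Y\kappa\Big)-(\kappa^2+\kappa^{-2})t-in,\qquad
\eta_\pm=\pm\Big(\kappa X-\frac Y\kappa\Big)-\gamma t .
$$

The matrix entries, computed at the end of Appendix B, give

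$$
\begin{aligned}
\kappa^2\tau_n={}&\big[Z_+^4+\eta_+^2+c-i(2Z_+^2+1)\eta_++i\gamma t\big]\big[Z_-^4+\eta_-^2+c+i(2Z_-^2+1)\eta_--i\gamma t\big]\\
&+(4Z_+Z_-+1)\Big[(Z_+^2-i\eta_+)(Z_-^2+i\eta_-)+Z_+Z_-+\tfrac14\Big].
\end{aligned}\tag{14}
$$

By Theorem 2, $u=\tau_1/\tau_0$ is a fully localized RW for every $c>0$. On the line $t=\eta_+=0$, with $\zeta=\zeta_1$, it equals

$$
u=\frac{(\zeta^4-\frac12)^2+2c(\zeta^4-6\zeta^2+1)+c^2}{(\zeta^4-2\zeta^2+\frac12)^2+2c\zeta^4+c^2}.
$$

In particular $u(0,0,0)=1+8c/(4c^2+1)$, which is three times the background when $c=\frac12$. At the four points $\zeta^2=1\pm1/\sqrt2$ we have $cu\to1$ as $c\to0^+$. So already at degree $8$ the peak is as high as we please.

### 4.2. Rogue waves of prescribed height

**Theorem 3.** *Fix $N\geq1$ and $\kappa_j,a_j,b_j$ with all $\gamma_j\ne0$. For every $H>1$ there is $\mathbf c=(c_1,\dots,c_N)\in\mathbb C^N$ such that $\tau_0$ has no real zero, the conclusions of Theorem 2 hold, and $\max_{\mathbb R^3}|u|=H$.*

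**Proof.** Let $U$ be the set of $\mathbf c$ for which $\tau_0$ has no real zero. In the proof of Theorem 2, the estimates for large $\Omega$ use only $\gamma_j\ne0$, and they are uniform for bounded $\mathbf c$. Therefore $U$ is open, the conclusions of Theorem 2 hold on $U$, and $h(\mathbf c)=\sup|u|$ is continuous on $U$.

*Step 1: $h<H$ somewhere.* Take all $c_j=\Lambda\ge1$, and replace the $1$ in the definition of $\rho_j$ by $\Lambda$. The argument for (12) shows that $|\Lambda+d_jF_j|$ is comparable to $\rho_j^4$, uniformly in $\Lambda$. For large $\Lambda$, the estimates above then hold on all of $\mathbb R^3$ and give $|u-1|\le C\Lambda^{-1/4}$.

*Step 2: $U\ne\mathbb C^N$.* Fix $c_2,\dots,c_N$, and take a point with $\zeta_1=\eta_1=0$ and $t$ large. There $m_{11}^{(0)}-c_1=O(t)$, while $\rho_{-1}$ is comparable to $t$. For $|z|\le1$, choose $c_1$ so that $m_{11}^{(0)}=z$ at this point. Then $c_{-1}=O(t)$ is negligible against $\rho_{-1}^4$, so $|m_{rr}^{(0)}|$ is comparable to $\rho_r^4$ for all $r\ne1$. A permutation that moves the index $1$ gains no growth from it and also moves another index. Hence

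$$
\tau_0\Big/\prod_{r\ne1}m_{rr}^{(0)}=z+E(z),
$$

where $E$ is continuous and $E=O(t^{-1/4})$ uniformly for $|z|\le1$. By Brouwer's theorem, $-E$ has a fixed point in the disc. For the corresponding $c_1$, the function $\tau_0$ has a real zero.

*Step 3: $h>H$ somewhere.* Join the parameters of Steps 1 and 2 by a segment, and let $\mathbf c^\star$ be its first point outside $U$. For $\mathbf c^\star$, the function $\tau_0$ vanishes at some $(X_0,Y_0,t_0)$. By (13), it does not vanish at the other three corners of the square $[X_0,X_0+L]\times[Y_0,Y_0+L]$ at time $t_0$, if $L$ is large.

Suppose that $h\le H$ on the segment before $\mathbf c^\star$. Then (5) gives $\big|\partial_X\partial_Y\ln|\tau_0|\big|\le1+H^2$. Integrating over the square,

$$
\left|\frac{\tau_0(X_0,Y_0)\,\tau_0(X_0+L,Y_0+L)}{\tau_0(X_0+L,Y_0)\,\tau_0(X_0,Y_0+L)}\right|\ge e^{-(1+H^2)L^2}.
$$

The left side tends to $0$ as $\mathbf c\to\mathbf c^\star$, a contradiction.

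By continuity, $h=H$ somewhere on the segment. The supremum is attained because $u\to1$ at infinity. $\square$

## 5. General rogue waves on a soliton background

Now let $N,M\ge1$. Take $A_j$ as in (7) for $|j|\le N$, and $A_j=1$ for $|j|>N$. Let $\tau_n^{\rm sol}$ be the principal minor of (6) on the indices $|j|>N$. Up to a constant factor,

$$
\tau_n^{\rm sol}=\det\Big(\tilde c_j\delta_{jr}+\Big(-\frac{p_j}{p_r^*}\Big)^n\frac{e^{\xi(p_j)+\xi(p_r)^*}}{p_j+p_r^*}\Big),\qquad
p_j=i\kappa_j,\quad \tilde c_j=\frac{-ic_j}{P(-\kappa_j)P(\kappa_j^*)} .
$$

Since $\tilde c_{-j}=-\tilde c_j^*$, this is a $2M$-line-soliton tau function of [14]. Denote the corresponding solution (4) by $(u_{\rm sol},v_{\rm sol})$.

**Theorem 4.** *Let $\gamma_1,\dots,\gamma_N\ne0$ and $\operatorname{Re}c_j>0$ for all $j$. Then both solutions are nonsingular, and*

$$
|u-u_{\rm sol}|+|v-v_{\rm sol}|\le C\,\Omega^{-1/4}.\tag{15}
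$$

*Moreover, $c_1,\dots,c_N\in\mathbb C$ can be changed so that the solution stays nonsingular, (15) holds with the same background, and $\sup|u|$ exceeds any given number.*

**Proof.** Both solutions are nonsingular by Lemma 2(ii).

For $|j|>N$, put $\epsilon_j=e^{i\theta(\kappa_j)}$ and $\mu_j=(1+|\epsilon_j|^2)^{-1}$. Multiply row $j$ by $(1-\mu_j)/\epsilon_j$ and column $j$ by $1/\epsilon_j^*$. Denote the normalized determinants by hats. The soliton block becomes

$$
c_j\mu_j\delta_{jr}+(1-\mu_j)\Big(\frac{\kappa_j}{\kappa_r^*}\Big)^n\Gamma_{jr},\qquad
\Gamma_{jr}=\frac{P(-\kappa_j)P(\kappa_r^*)}{\kappa_j-\kappa_r^*}.
$$

Each $\mu_j$ is a logistic function of a real linear form, so these entries and their derivatives are bounded.

We claim that $|\hat\tau_0^{\rm sol}|$ has a positive lower bound. By compactness, it suffices to show that the block with $n=0$ is invertible for every $\mu\in[0,1]^{2M}$. Let $z$ be a null vector. Then $z_j=0$ wherever $\mu_j=1$, and $(\Gamma z)_j=-c_j\mu_jz_j/(1-\mu_j)$ elsewhere. Lemma 2(ii) at the origin gives $\operatorname{Re}z^\dagger\Gamma z\ge0$. This forces $z_j=0$ wherever $\mu_j>0$. The remaining components are annihilated by a principal submatrix of $\Gamma$. Its determinant is a non-zero multiple of a Cauchy determinant with distinct nodes, so $z=0$.

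The weight count of Lemma 3(ii) also applies to entries joining an index $|j|\le N$ to a soliton index. Separating the permutations that fix every index $|j|\le N$, we obtain for large $\Omega$

$$
\hat\tau_n=\Pi_n\big(\hat\tau_n^{\rm sol}+E_n\big),\qquad \Pi_n=\prod_{|j|\le N}m_{jj}^{(n)} .
$$

Here $E_n$ and its first two spatial derivatives are $O(\rho^{-1})$. Since $\Pi_1/\Pi_0=1+O(\rho^{-1})$ and $L_1\ln\Pi_0=O(\rho^{-2})$, estimate (15) follows from

$$
u=\frac{\Pi_1}{\Pi_0}\,\frac{\hat\tau_1^{\rm sol}+E_1}{\hat\tau_0^{\rm sol}+E_0},\qquad
v-v_{\rm sol}=2L_1\ln\Pi_0+2L_1\ln\Big(1+\frac{E_0}{\hat\tau_0^{\rm sol}}\Big).
$$

These estimates are uniform for bounded $c_1,\dots,c_N$. Repeat Step 2 of Theorem 3, dividing also by $\hat\tau_0^{\rm sol}$. The error is now $E(z)=O(1)+O(|z|t^{-1/4})$, so Brouwer's theorem applies on a sufficiently large fixed disc. Step 3, started from the given parameters, is unchanged and proves the last assertion. $\square$

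## 6. Discussion and conclusion

We have extended the determinant solutions of the nonlocal Maccari system (1) to purely imaginary spectral parameters $p_j=i\kappa_j$, and obtained rational RWs localized in $x$, $y$ and $t$. The mechanism is visible in (9). The real part of $F_j$ vanishes only on the line $\zeta_j=\eta_j=0$, and on that line the imaginary part grows linearly in time. This uses a complex-valued $\tau_0$, which the nonlocal condition (3) permits.

The results compare with earlier ones as follows.

- **Rational solutions.** The line RWs of [3,14,16] are extended in space, and the lumps of [14,18] do not decay in time. The solutions of Theorem 2 tend to the background in all directions, at a proved rate.
- **Background and height.** The decaying rational waves of [10] have zero background. Ours have unit background and can have any height $H>1$ at each order.
- **Regularity.** Theorem 1 gives an explicit sufficient condition at every order. It also applies to the solitons and lump-soliton solutions described in Remark 1.
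- **Semi-rational solutions.** In the fusion and fission processes of [14,18], lumps survive in one direction of time. In Theorem 4, only the solitons remain in both directions.

We have not treated the case $s>0$, the local Maccari system, or the stability of these waves. Whether degree $8$ is minimal also remains open.

## Appendix A. Proof of Lemma 2

(i) Replacing $(x,y)$ by $(-x,-y)$ turns $\theta(k)$ into $\theta(-k)$. Since $P$ has real coefficients,

$$
\big[K_n(k^*,l^*)\big|_{(-x,-y,t)}\big]^*=K_{-n}(-l,-k),\qquad R(k^*,l^*)^*=R(-l,-k).
$$

The operators $k\partial_k$ and $l\partial_l$ are invariant under sign changes. Conjugating (6) and using $\kappa_{-j}=-\kappa_j$, $A_{-j}=A_j$, $c_{-j}=c_j^*$ therefore gives $m_{-r,-j}^{(-n)}$. Transposition and a simultaneous permutation of rows and columns preserve the determinant, so (3) follows.

(ii) The matrix $m^{(0)\dagger}$ is obtained from (6) by conjugating the $c_j$ and replacing each kernel $K(k,l)$ by $K^\dagger(k,l)=K(l^*,k^*)^*$. We have $R^\dagger=-R$ and

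$$
K_0+K_0^\dagger=B(k,l)\,e^{i\theta(k)-i\theta(l)},\qquad
B(k,l)=\frac{P(-k)P(l)-P(k)P(-l)}{k-l}.
$$

Partial fractions give

$$
\frac{P(-k)}{P(k)}=(-1)^N-\sum_{\nu=1}^N\frac{w_\nu}{k-\kappa_\nu},\qquad
w_\nu=-\frac{P(-\kappa_\nu)}{P'(\kappa_\nu)}=2\kappa_\nu\prod_{\substack{1\le r\le N\\ r\ne\nu}}\frac{\kappa_r+\kappa_\nu}{\kappa_r-\kappa_\nu}.
$$

Exactly $\nu-1$ factors of the product are negative, and $\kappa_\nu$ has the sign $(-1)^{\nu-1}$. So $w_\nu>0$. Moreover,

$$
B(k,l)=\sum_{\nu=1}^Nw_\nu\,\frac{P(k)}{k-\kappa_\nu}\,\frac{P(l)}{l-\kappa_\nu}.
$$

Let $h_\nu$ be the vector whose $j$-th component is $A_j(k\partial_k)\big[P(k)e^{i\theta(k)}/(k-\kappa_\nu)\big]$ at $k=\kappa_j$. Then

$$
m^{(0)}+m^{(0)\dagger}=2\,\mathrm{diag}(\operatorname{Re}c_j)+\sum_{\nu=1}^Nw_\nu h_\nu h_\nu^\dagger .\qquad\square
$$

## Appendix B. Proof of Lemma 3 and of formula (14)

Put $k=\kappa_je^\sigma$, so that $k\partial_k=\partial_\sigma$. Then

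$$
T(\sigma):=i\theta(\kappa_je^\sigma)-i\theta(\kappa_j)+n\sigma=\sum_{m\ge1}T_m\sigma^m,
$$

$$
T_1=i(\zeta_j-in),\quad T_2=\frac i2\eta_j,\quad
T_3=\frac i6(\zeta_j-3\alpha_jt),\quad T_4=\frac i{24}(\eta_j-6\beta_jt).\tag{16}
$$

**Part (ii).** For $j\neq r$, the factor $1/(k-l)$ is analytic at $(\kappa_j,\kappa_r)$. By (16), at most two derivatives of $e^{T}$ produce weight at most $2$ in $(\zeta_j,\eta_j)$. If $j<0$, then $P(-k)$ vanishes at $\kappa_j$ and absorbs one derivative. Likewise, $P(l)$ absorbs one derivative in $l$ if $r>0$. This proves (ii).

**Part (i).** Let $j>0$ and put $l=\kappa_je^\omega$. We have

$$
K_n-R=\frac{P(-k)P(l)}{k-l}\big(e^{T(\sigma)-T(\omega)}-1\big)+\frac12B(k,l),
$$

and the last term contributes only a constant to $m_{jj}^{(n)}$. Since $k-l=2\kappa_je^{(\sigma+\omega)/2}\sinh\frac{\sigma-\omega}2$,

$$
\frac{P(-k)P(l)}{k-l}=-2d_j\,\frac{\omega}{\sigma-\omega}\,\big(1+\pi_1\sigma+\pi_2\omega+\cdots\big).
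$$

The dots denote analytic terms of order at least $2$, and

$$
d_j=\tfrac12w_jP'(\kappa_j)^2>0,\qquad
\pi_1=\sum_{r\ne j}\frac{\kappa_j}{\kappa_j+\kappa_r},\qquad
\pi_2=\sum_{r\ne j}\frac{\kappa_j}{\kappa_j-\kappa_r},
$$

with sums over $1\le r\le N$. Expand

$$
\frac{e^{T(\sigma)-T(\omega)}-1}{\sigma-\omega}=\sum_{p,q\ge0}G_{pq}\,\sigma^p\omega^q .
$$

The coefficients with $p+q\le1$ involve only $T_1,T_2$ and have weight at most $2$. The others that we need are

$$
G_{20}=T_3+T_1T_2+\tfrac16T_1^3,\qquad G_{11}=T_3-\tfrac13T_1^3,\qquad
G_{21}=T_4+\tfrac12T_2^2-\tfrac12T_1^2T_2-\tfrac18T_1^4 .
$$

It is essential that $G_{21}$, which is minus the Schur polynomial of the partition $(3,1)$, contains no term $T_1T_3$.

Applying $A_j(\partial_\sigma)A_j^*(\partial_\omega)$ at $\sigma=\omega=0$ gives

$$
m_{jj}^{(n)}=c_j-8d_j\big[G_{21}+(a_j+\pi_1)G_{11}+(a_j^*+\pi_2)G_{20}\big]+\cdots,
$$

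where the dots are a constant plus a combination of the $G_{pq}$ with $p+q\le1$. Substitute (16) and write $Z=\zeta_j-in$. The terms of weight $4$ are

$$
d_j\Big[Z^4+\eta_j^2-2iZ^2\eta_j+it\big(2\beta_j+4\alpha_j(2\operatorname{Re}a_j+\pi_1+\pi_2)\big)\Big].
$$

Since $\pi_1+\pi_2=\sum_{r\ne j}2\kappa_j^2/(\kappa_j^2-\kappa_r^2)$, this equals $d_jF_j(Z,\eta_j,t)$. All other terms are polynomials in $\zeta_j,\eta_j,n$ of weight at most $3$. The case $j<0$ follows from Lemma 2(i). $\square$

**Formula (14).** Let $N=1$, $k=\pm\kappa e^\sigma$ and $l=\pm\kappa e^\omega$. Use the variables $\hat\sigma=2\tanh(\sigma/2)$ and $\hat\omega=2\tanh(\omega/2)$. They agree with $\sigma,\omega$ to second order, so the operator in (6) is $\partial_{\hat\sigma}^2\partial_{\hat\omega}^2$ at the origin.

Near $(\kappa,\kappa)$, $(\kappa,-\kappa)$ and $(-\kappa,\kappa)$, the function $\kappa P(-k)P(l)/(k-l)$ equals, respectively,

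$$
\frac{-2\hat\omega}{\hat\sigma-\hat\omega},\qquad
\frac2{1-\hat\sigma\hat\omega/4},\qquad
\frac{-\hat\sigma\hat\omega/2}{1-\hat\sigma\hat\omega/4}.
$$

Here $B=2/\kappa$ is constant and is annihilated by the operator. Since $\sigma=\hat\sigma+\hat\sigma^3/12+\cdots$, the coefficients $T_1,T_2$ are unchanged, while $T_4$ becomes $T_4+T_2/6=i(\eta_+-\gamma t)/8$. Omitting the exponential factors, which cancel in the determinant, we find

$$
\begin{aligned}
\kappa m_{11}^{(n)}&=c-8G_{21}=Z_+^4+\eta_+^2+c-i(2Z_+^2+1)\eta_++i\gamma t,\\
\kappa m_{1,-1}^{(n)}&=2\big[(Z_+^2-i\eta_+)(Z_-^2+i\eta_-)+Z_+Z_-+\tfrac14\big],\\
\kappa m_{-1,1}^{(n)}&=-\tfrac12(4Z_+Z_-+1).
\end{aligned}
$$

The entry $m_{-1,-1}^{(n)}$ follows from Lemma 2(i), and the determinant is (14).
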